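# Spin Conservation and $z=1$ Scaling in the Magnetic Phase Diagram of the Cuprate Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $z=1$ regimes of the Sokol–Pines phase diagram require neither Lorentz invariance nor weakly damped spin waves. For any short-range, spin-isotropic Hamiltonian in two dimensions, at any doping and with any disorder respecting that symmetry, we prove a lower bound on the relaxation of the staggered magnetization. It involves only static quantities and the maximal signal velocity $v$. Combined with the usual scaling hypothesis, the bound shows that a uniform susceptibility of order $T/v^2$ forces $z=1$. With no scaling hypothesis, it excludes $z=2$ Landau-damped dynamics deep in the renormalized classical regime. In a large-$N$ model with slow spin diffusion we also obtain the crossover in closed form: $T_1T/T_{\rm 2G}^2$ is linear in $1/(T_1K_s)$, where $K_s$ is the Knight shift.

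## 1. Introduction

The copper spin-lattice relaxation rate and spin-echo decay rate measure two integrals of the spin susceptibility near the antiferromagnetic wavevector $\bf Q$ [1]. Apart from hyperfine constants,

$$
\frac1{T_1T}\propto W=\int_{\bf q}\lim_{\omega\to0}\frac{\chi''({\bf q},\omega)}{\omega},\qquad
\frac1{T_{\rm 2G}^2}\propto X=\int_{\bf q}\chi_{\bf q}^2 . \tag{1}
$$

Here $\int_{\bf q}=\int d^2q/4\pi^2$, $\chi_{\bf q}=\chi({\bf q},0)$, and $\hbar=k_B=a=1$. If there is a single length $\xi$ and a single frequency $\bar\omega\sim\xi^{-z}$, then $T_1T/T_{\rm 2G}\sim\xi\bar\omega$.

Sokol and Pines [2] used this ratio to identify a broad $z=1$ region at intermediate doping. They attributed it to the survival of the Lorentz invariant dynamics of the insulator [3], and expected $z=2$ wherever the spin waves become overdamped [4].

Later work left the origin of $z=1$ unsettled. Adding a constant Landau damping to the sigma model gives $z=1$ at high temperature and $z=2$ at low temperature [5], whereas experiment finds the opposite order [6]. This reversal has been ascribed to a feedback of the pseudogap on the damping, within approximate treatments of the spin-fermion model [7]. A different $z=1$ fixed point, based on emergent nesting, has been found at the clean metallic critical point [8]. Meanwhile, the two-particle self-consistent theory of the Hubbard model keeps $\bar\omega\propto\xi^{-2}$ even when $\xi$ is exponentially large [9].

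In this paper we derive $z=1$ from spin conservation. The physical mechanism is the precession of the staggered magnetization about the conserved uniform one. It is known from the renormalization group theory of classical critical dynamics, where it gives $z=d/2$ [10]. Our main result, Eq. (5), is an exact inequality for the quantum Hamiltonian itself, with no assumption on the Fermi surface, the damping, or the strength of the interaction.

## 2. An Exact Bound

Consider electrons or spins $1/2$ on a finite square lattice, in thermal equilibrium at temperature $T$. Let the Hamiltonian be a sum of uniformly bounded terms of finite range $R$, each invariant under spin rotations. The Hubbard and $t$–$J$ models qualify at any doping, with any bounded potential or bond disorder.

The only external result we need is the Lieb–Robinson bound [11]. If $A$ and $A'$ are even in the fermions, $A$ acts on $|Y|$ sites, and their supports are a distance $r$ apart, then

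$$
\|[A(t),A']\|\le K_0|Y|\,\|A\|\|A'\|\,e^{-\mu(r-v|t|)} . \tag{2}
$$

The constants $K_0,\mu,v$ depend only on the range and size of the couplings. Distances are measured in the maximum norm.

Take two $\ell\times\ell$ blocks a distance $3\ell$ apart, with staggered magnetizations

$$
{\bf n}_j=\ell^{-2}\sum_{{\bf x}\in{\rm block}\ j}\cos({\bf Q\cdot x})\,{\bf S}_{\bf x},\qquad j=1,2 .
$$

Let $\tau=\ell/2v$. The quantity to be bounded is the change of the block spin in this time,

$$
\delta^2=\max_j\big\langle[n_j^x(\tau)-n_j^x]^2\big\rangle .
$$

We shall need three equal-time quantities,

$$
C=\langle n_1^xn_2^x\rangle,\qquad m^4=\max_j\langle(n_j^x)^4\rangle,\qquad
\sigma(M)^4=\max_j\big\langle(|n_j^x|-M)_+^4\big\rangle . \tag{3}
$$

The last one measures the tail of the block-spin distribution beyond $M$. It vanishes for $M=1/2$.

We also need the uniform susceptibility on the scale $\ell$. Choose a smooth function $0\le f_{\bf x}\le1$, equal to one within distance $\ell$ of block 1 and to zero at distances $2\ell$ and beyond. Let $\chi_\Theta$ be the isothermal susceptibility of $\Theta=\sum f_{\bf x}S^z_{\bf x}$, and put $\chi_\ell=\chi_\Theta/\sum f_{\bf x}^2$. Then $\chi_\Theta\le25\ell^2\chi_\ell$. In a homogeneous system, $\chi_\ell$ is an average of $\chi_{\bf q}$ over a region of size $1/\ell$ around the zone center, and it tends to the bulk value $\chi_u$ at large $\ell$.

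Throughout, $\varepsilon$ denotes errors bounded by $K\ell^Ke^{-\ell/K}$, with $K$ independent of temperature and system size. Define

$$
\kappa=\frac{(|C|-\varepsilon)_+}{m^2},\qquad
\theta=\max\left\{\frac{\kappa}{10}\sqrt{\frac{T}{\chi_\ell v^2}},\ \frac{\kappa^2}{100\,\chi_\ell v\ell}\right\}. \tag{4}
$$

**Theorem.** *For every such Hamiltonian, and all $T,\ell,M>0$, one has $\theta\le2$ and*

$$
2M\delta+4m\,\sigma(M)\ \ge\ m^2\theta-\varepsilon . \tag{5}
$$

The proof uses a commutator sum rule in the manner of Mermin and Wagner [12], and a time-averaged local charge as in the algebraic proof of Goldstone's theorem [13]. Since there is no long-range order, we apply these ideas to the relative twist of the two blocks, and then reduce the result to a two-point function.

Write $n_1=n_1^y$, $n_2=n_2^x$, and $B=n_1n_2$. For any operator let $\Delta A=A(\tau)-A$ and $\|A\|_2^2=\langle A^\dagger A\rangle$. By isotropy, all components of ${\bf n}_j$ have the same moments and autocorrelation.

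*(i) The twist cannot relax before the time $\tau$.* At equal times $\langle[\Theta,B]\rangle=-iC$. A term of $H$ commutes with $\Theta$ whenever $f$ is constant on its support. Hence $\dot\Theta$ is a sum of $O(\ell^2)$ bounded local terms, each at least $\ell-R$ away from both blocks. Applying Eq. (2) to these terms and integrating over time gives

$$
\big|\langle[\Theta,B(t)]\rangle+iC\big|\le\varepsilon,\qquad |t|\le\tau . \tag{6}
$$

*(ii) Consequently, $B$ must fluctuate in time.* Let $E_a$ and $p_a$ be the energies and Gibbs weights. The Kubo product of Hermitian operators,

$$
(A,A')=\sum_{ab}\frac{p_a-p_b}{E_b-E_a}\,A_{ab}A'_{ba},
$$

is a scalar product, the fraction being $p_a/T$ when $E_a=E_b$. Since $\langle\Theta\rangle=0$, we have $(\Theta,\Theta)=\chi_\Theta$. Integration in the energy basis gives

$$
\int_0^\tau dt\,\langle[\Theta,B(t)]\rangle=-i(\Theta,\Delta B). \tag{7}
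$$

Equation (6) and the Cauchy–Schwarz inequality therefore imply

$$
\kappa^2m^4\tau^2\le25\ell^2\chi_\ell\,(\Delta B,\Delta B). \tag{8}
$$

We estimate the last factor in two ways. First, the fraction in the Kubo product is at most $(p_a+p_b)/2T$, so that

$$
(\Delta B,\Delta B)\le\|\Delta B\|_2^2/T .
$$

Second, $|\Delta B_{ab}|\le\tau|E_a-E_b||B_{ab}|$, so that

$$
(\Delta B,\Delta B)\le\tau\sum_{ab}(p_a+p_b)|B_{ab}||\Delta B_{ab}|\le2\tau\|B\|_2\|\Delta B\|_2 .
$$

Also, $\|B\|_2^2=\langle n_1^2n_2^2\rangle\le m^4$. Inserting the two estimates into Eq. (8), with $\tau=\ell/2v$, gives the two entries of Eq. (4):

$$
\|\Delta B\|_2\ge m^2\theta . \tag{9}
$$

Since $\|\Delta B\|_2\le2\|B\|_2\le 2m^2$, it follows that $\theta\le2$.

*(iii) If $B$ fluctuates, so does a block spin.* We have the identity

$$
\Delta B=n_2(\tau)\,\Delta n_1+n_1\,\Delta n_2+[n_2(\tau),n_1].
$$

The commutator is of order $\varepsilon$ by Eq. (2). In the two left-hand factors write $n_j=n_j^<+n_j^>$, where $n_j^<$ is $n_j$ with its eigenvalues clipped to $[-M,M]$. Each of the two terms containing $n_j^<$ has norm $\|\cdot\|_2$ at most $M\delta$.

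Four terms remain, of the form $n_i^>(t)\,n_j(t')$ with $i\ne j$ and $t,t'\in\{0,\tau\}$. Their factors commute up to $\varepsilon$, again by Eq. (2). Thus

$$
\|n_i^>(t)n_j(t')\|_2^2\le\big|\langle n_i^>(t)^2\,n_j(t')^2\rangle\big|+\varepsilon\le\sigma(M)^2m^2+\varepsilon .
$$

Adding the terms gives $\|\Delta B\|_2\le2M\delta+4m\sigma(M)+\varepsilon$. With Eq. (9), this proves the theorem. ∎

Causality also limits relaxation from the other side. Equation (7), with $n_1^x$ and $n_2^x$ in place of $\Theta$ and $B$, together with Eq. (2), gives

$$
\big|(n_1^x,n_2^x(\tau))-(n_1^x,n_2^x)\big|\le\varepsilon . \tag{10}
$$

None of the constants depends on the volume, so these inequalities persist in the thermodynamic limit.

## 3. Applicable Scaling Regimes

We first combine the theorem with a scaling hypothesis of the kind used in Ref. [2], leaving $z$ undetermined. Take $\ell$ to be a fixed multiple of $\xi$, and assume the following as $\xi\to\infty$.

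- *Static scaling.* The ratio $|C|/m^2$ stays away from zero, and $\langle e^{|n_j^x|/m}\rangle$ stays bounded. The static quantities above vary no faster than powers of $\xi$, so $\varepsilon$ is negligible.
- *A single frequency.* One has $\delta^2/m^2=g(\bar\omega\tau)$ and $(n_1^x,n_2^x(\tau))=(n_1^x,n_2^x)\,g_{12}(\bar\omega\tau)$, where $g(s)\to0$ as $s\to0$ and $g_{12}(s)\to0$ as $s\to\infty$.

Static scaling gives $\sigma(M)\lesssim m\,e^{-M/4m}$. We take $M$ to be a sufficiently large multiple of $m\ln(4/\theta)$, so that the tail term in Eq. (5) is less than half of the right-hand side. Then

$$
g(\bar\omega\tau)\gtrsim\frac{\theta^2}{\ln^2(4/\theta)} . \tag{11}
$$

Equation (10) requires $g_{12}(\bar\omega\tau)\to1$, so $\bar\omega\tau$ is always bounded above. By Eq. (11), it is also bounded below whenever $\theta$ stays away from zero. We conclude that

$$
\chi_\xi\lesssim\frac{\max(T,\,v/\xi)}{v^2}\quad\Longrightarrow\quad \bar\omega\sim\frac v\xi,\quad\text{that is, } z=1 . \tag{12}
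$$

The converse direction, that $z=1$ scaling gives $\chi_u\propto T$, is a standard property of the sigma model [3]. Equation (12) assumes no effective action and no scaling form for $\chi_u$. The inequality $\theta\le2$ shows further that $\chi_\xi$ can never be parametrically smaller than the value in Eq. (12).

In the *quantum-critical* (QC) regime, $\chi_\xi\propto T$. Equation (12) then keeps $T_1T/T_{\rm 2G}\sim\xi\bar\omega$ between two temperature independent constants, however strong the damping.

In the *quantum disordered* (QD) regime, $T\ll v/\xi$, and the condition becomes $\chi_\xi\lesssim1/v\xi$. The characteristic energy, and hence the spin gap, is then of order $v/\xi$. Reference [2] obtained this relation from Lorentz invariance. Note that $\chi_\xi$ is here a response at wavevectors of order $1/\xi$, and differs from the activated Knight shift.

We turn next to *overdamped* dynamics, for which no scaling hypothesis is needed. Consider a homogeneous system with

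$$
{\rm Im}\,\chi^{-1}({\bf q},\omega)=-\omega/\Gamma\qquad(0<\omega<T), \tag{13}
$$

and with an arbitrary real part. This includes the low-frequency forms used in Refs. [4,5,9]. It gives $X/W=\Gamma$, which is the $z=2$ law when $\Gamma$ is constant. It also implies $\chi''({\bf q},\omega)\le\Gamma/\omega$, and hence, by Parseval's identity, $\chi_n''(\omega)\le\Gamma/\omega\ell^2$ for a block spin.

The fluctuation-dissipation theorem reads

$$
\delta^2=\frac2\pi\int_0^\infty d\omega\,(1-\cos\omega\tau)\coth\frac{\omega}{2T}\,\chi_n''(\omega).
$$

For $\omega<T$ we use $\coth(\omega/2T)\le2.2\,T/\omega$ and $\int_0^\infty(1-\cos\omega\tau)\,d\omega/\omega^2=\pi\tau/2$. For $\omega>T$ we use $\coth(\omega/2T)\le2.2$ and the $f$-sum rule,

$$
\frac2\pi\int_0^\infty\omega\chi_n''\,d\omega=\langle[n,[H,n]]\rangle\le J_0/\ell^2,
$$

where $J_0$ is fixed by the couplings. The result is

$$
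\delta^2\le\frac{1.1\,\Gamma T}{v\ell}+\frac{5J_0}{T\ell^2}. \tag{14}
$$

Equation (5) with $M=1/2$ gives $\delta^2\ge C^2T/100\chi_\ell v^2$, up to terms exponentially small in $\ell$. To the same accuracy, for every $\ell$,

$$
\Gamma\ \ge\ \frac{C^2\,\ell}{110\,v\chi_\ell}-\frac{5J_0v}{T^2\ell}. \tag{15}
$$

In the *renormalized classical* (RC) regime, $\xi$ grows exponentially in $1/T$, $\chi_\xi$ is bounded, and $C$ at $\ell\sim\xi$ decreases at most as a power of $T$. Equation (15) then forces $\Gamma\propto T_1T/T_{\rm 2G}^2$ to grow at least as fast as $\xi$, up to powers of $\ln\xi$.

*Constant Landau damping is therefore impossible deep in the RC regime, at any doping and for any Fermi surface.* In particular, the $z=2$ form of Ref. [9] cannot be the asymptotic behavior of the Hubbard model there.

Equation (15) does not exclude a $z=2$ quantum-critical regime [4]. There $\xi\ll v/T$ and $\chi_u$ has a Pauli value, so the right-hand side is negative.

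## 4. The Crossover from $z=2$ to $z=1$

The theorem shows that the kinetic coefficient must grow, but does not determine it. To obtain a crossover function at strictly zero frequency, we add precession to the relaxational model of Ref. [4]. We work in the classical regime, $\bar\omega\ll T$.

We use the $O(N)$ equations of Sasvári, Schwabl, and Szépfalusy [10], with Gaussian statics and an arbitrary $\chi_{\bf q}>0$ whose maximum is $\chi_Q$. Momenta are now measured from $\bf Q$. Let $\phi$ be the $N$-component staggered magnetization and $\psi_{\bf q}=\phi_{\bf q}/\chi_{\bf q}$. Let the antisymmetric matrix $\chi_uh$ be the uniform magnetization. Then

$$
\dot\phi=h\phi-\Gamma\psi+\text{noise},\qquad
\dot h=\chi_u^{-1}(\phi\psi^T-\psi\phi^T)+D\nabla^2h+\text{noise}. \tag{16}
$$

The white noises maintain the distribution $e^{-F/T}$, with $F=\frac12\sum_{\bf x}(\phi\cdot\psi+\chi_u\sum_{a<b}h_{ab}^2)$. We let $N\to\infty$ at fixed

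$$
u^2=(N-1)\,T/\chi_u ,
$$

first on a periodic lattice of $\Omega$ sites, and then let $\Omega\to\infty$. This limit makes a mode-coupling theory [14] exact, as in Kraichnan's random coupling models [15].

The generator of Eq. (16) is $L=S+A_+-A_+^\dagger$. The dissipative part $S$ is diagonal on Wick-ordered products of Fourier modes. The operator $A_+$ replaces one factor by its quadratic drift. The reversible part is antisymmetric because it conserves both $F$ and phase-space volume.

Consider the Wick-ordered strings

$$
|{\bf k}_0\dots{\bf k}_r\rangle=\frac{:[\,h_{{\bf k}_0-{\bf k}_1}\cdots h_{{\bf k}_{r-1}-{\bf k}_r}\phi_{{\bf k}_r}]_1:}{u^r\sqrt{T\chi_{{\bf k}_r}}}.
$$

They become orthonormal at large $N$, since only the nested pairing has $r$ index loops. The generator acts on them as follows.

- $S$ has eigenvalue $-\Gamma/\chi_{{\bf k}_r}-\sum_i\gamma_i$, where $\gamma_i\simeq D({\bf k}_{i-1}-{\bf k}_i)^2$ is the diffusion rate of the $i$th factor.
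- $A_+$ acting on $\phi$ appends a momentum $\bf k$, with amplitude $u(\chi_{\bf k}/\Omega\chi_{{\bf k}_r})^{1/2}$.
- $A_+$ acting on an $h$ splits off a scalar of norm $O(N^{1/2})$, with coefficient $\chi_u^{-1}=O(1/N)$. This term vanishes in the limit.
- $A_+^\dagger$ merges one $h$ with $\phi$, with coefficient $O(1/N)$. Only the last $h$ supplies a compensating index loop.

The strings are thus closed under $L$ at $N=\infty$. On functions odd in $\phi$ one has $-S\ge\Gamma/\chi_Q$, so $L^{-1}$ is bounded there uniformly in $N$. The limiting operator is diagonal plus bounded, so its inverse may be approximated using finitely many strings. The limit therefore commutes with inversion.

Classically, $W=\int_{\bf q}\chi_{\bf q}\langle{\bf q}|(-L)^{-1}|{\bf q}\rangle$. Multiplying $-L$ on both sides by $\chi_{{\bf k}_r}^{1/2}$, we obtain

$$
\frac WX=\langle e,(V+G)^{-1}e\rangle,\qquad
V=\Gamma+\chi_{{\bf k}_r}\sum_{i=1}^r\gamma_i,\qquad G=u\sqrt X\,(U^\dagger-U). \tag{17}
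$$

Here $e=\sum_{\bf k}\chi_{\bf k}|{\bf k}\rangle/\sqrt{\Omega X}$, and the isometry $U$ appends a momentum with the same amplitude. In the orthonormal states $U^re$, the momenta are independent, with probability density $\chi_{\bf k}^2/X$. We denote averages in these states by $\langle\cdots\rangle_r$.

*Slow spin diffusion.* For $D=0$ we have $V=\Gamma$. Direct substitution shows that

$$
(V+G)^{-1}e=(u\sqrt X)^{-1}\sum_{r\ge0}w^{r+1}U^re ,
$$

where $0<w<1$ solves $\Gamma w=u\sqrt X(1-w^2)$. By Eq. (17), $w=uW/\sqrt X$, and so

$$
X=\Gamma\,W+u^2W^2 . \tag{18}
$$

This holds for any $\chi_{\bf q}$, commensurate or not. When $u\sqrt X\ll\Gamma$, it is the $z=2$ law, $X/W=\Gamma$. When $u\sqrt X\gg\Gamma$, it is the $z=1$ law, $\sqrt X/W=u$.

To first order in $D$, write $\langle V\rangle_r-\Gamma=d_2+(r-1)d_1$ for $r\ge1$. Both $d_1$ and $d_2$ lie between zero and $\chi_Q\langle\gamma_1\rangle_1$. The left solution has alternating signs, and summing the resulting series gives

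$$
\frac{\Delta W}{W}=\frac{w^3}{u\sqrt X}\left[\frac{d_2}{1+w^2}-\frac{w^2d_1}{(1+w^2)^2}\right].
$$

For $\chi_{\bf q}=\alpha/(q^2+\xi^{-2})$, one has $X\simeq\alpha^2\xi^2/4\pi$ and $\langle\gamma_1\rangle_1\lesssim D\xi^{-2}\ln\xi$. The first-order correction is thus $O(D\ln\xi/u\xi)$, uniformly in $\Gamma$.

*Arbitrary spin diffusion.* For the same $\chi_{\bf q}$, the exponent can be fixed without perturbation theory, by variational resolvent bounds of the type used in Ref. [16]. The operator $G$ connects even $r$ with odd $r$. Eliminating the odd levels and completing squares gives

$$
\begin{aligned}
\frac WX&=\sup_{\zeta\ \rm even}\big[2\langle e,\zeta\rangle-\langle\zeta,V\zeta\rangle-\langle G\zeta,V^{-1}G\zeta\rangle\big]\\
&=\inf_{\zeta\ \rm odd}\big[\langle\zeta,V\zeta\rangle+\langle e-G\zeta,V^{-1}(e-G\zeta)\rangle\big].
\end{aligned} \tag{19}
$$

We restrict $\zeta$ to real combinations of the $U^re$. Then only $\langle V\rangle_r$ and $\langle V^{-1}\rangle_r$ enter. For $\xi\ge2$ and a numerical constant $K$, they obey

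$$
\langle V\rangle_r\le(r+1)b_+,\qquad\langle V^{-1}\rangle_r\le\frac1{(r+1)b_-},
$$

$$
b_+=K\max(\Gamma,\alpha D)\ln\xi,\qquad b_-=\frac{\min(\Gamma,\alpha D)}{K\ln\xi}.
$$

The first estimate follows from the bound on $\langle\gamma_1\rangle_1$.

For the second, note that the density of ${\bf k}_{i-1}$ is $O(\xi^2)$. Whatever ${\bf k}_i$ is, $\gamma_i$ therefore exceeds a fixed multiple of $D\xi^{-2}$ with probability at least $1/2$. Hence

$$
V\gtrsim(\chi_{{\bf k}_r}/\chi_Q)\min(\Gamma,\alpha D)\,(1+\nu),
$$

where, for given ${\bf k}_r$, $\nu$ dominates the number of heads in $r$ fair tosses. The mean of $1/(1+\nu)$ is at most $2/(r+1)$, and that of $\chi_Q/\chi_{{\bf k}_r}$ is $O(\ln\xi)$.

Both expressions in Eq. (19) now reduce to continued fractions with diagonal entries $(r+1)b_\pm$, alternating with the parity of $r$. The Bessel recurrence gives

$$
\frac{I_1(2/x)}{I_0(2/x)}=\cfrac1{x+\cfrac1{2x+\cdots}} .
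$$

After rescaling alternate levels, we find

$$
\sqrt{\frac{b_-}{b_+}}\,\frac{I_1(y)}{I_0(y)}\le\frac{uW}{\sqrt X}\le\sqrt{\frac{b_+}{b_-}}\,\frac{I_1(y)}{I_0(y)},\qquad y=\frac{2u\sqrt X}{\sqrt{b_+b_-}} . \tag{20}
$$

Since $y\propto u\xi$, the Bessel ratio tends to one at large $\xi$. For any fixed $\Gamma,D>0$, the ratio $\sqrt X/W$ therefore equals $u$ to within a factor $O(\ln\xi)$, and $z=1$.

## 5. La- and Y-Based Materials

The constants in Eq. (5) are too conservative for a numerical test when $\xi$ is a few lattice spacings. Equation (18) is better suited to comparison with experiment, although its use at $N=3$ is an extrapolation and requires slow spin diffusion. With $u^2=2T/\chi_u$ and $K_s\propto\chi_u$, it becomes

$$
\frac{T_1T}{T_{\rm 2G}^2}=c_0+\frac{c_1}{T_1K_s}. \tag{21}
$$

The intercept $c_0$ measures the bare coefficient $\Gamma$, while $c_1$ is fixed by the hyperfine constants. We have not fitted this relation to data.

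For La$_2$CuO$_4$ at low temperature, the second term dominates and $T_1T/T_{\rm 2G}\propto(T/\chi_u)^{1/2}$. This reproduces the $T^{1/2}$ law of the RC regime [2,3]. The same expression is temperature independent when $\chi_u\propto T$.

In YBa$_2$Cu$_4$O$_8$ and related underdoped materials, $T_1T/T_{\rm 2G}$ is constant in the same temperature window in which the Knight shift is roughly linear [6,7]. Equation (12) connects these two observations, provided $\chi_\xi$ is comparable to the bulk susceptibility. Equation (18) places the crossover at

$$
\xi_c=\frac{\Gamma}{\alpha}\sqrt{\frac{2\pi\chi_u}{T}} .
$$

Whenever $T\xi^2/\chi_u$ grows on cooling, the system passes from $z=2$ to $z=1$. This is the observed order [6], obtained here with a constant bare damping.

For YBa$_2$Cu$_3$O$_7$, Eq. (21) calls for some caution. If $1/T_1$ and $K_s$ are both nearly constant, so is $T_1T/T_{\rm 2G}^2$, whichever term dominates. Its constancy alone then does not establish that Landau damping controls the relaxation.

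## 6. Conclusion

We have shown that spin conservation and causality tie the antiferromagnetic dynamics of a two-dimensional electron system to its uniform susceptibility. The resulting phase diagram is summarized below.

| Regime | Static condition | Dynamics | Additional input |
|---|---|---|---|
| QC | $\chi_\xi\sim T/v^2$ | $z=1$ | scaling hypothesis |
| QD | $\chi_\xi\sim1/v\xi$ | energy scale $\sim v/\xi$ | scaling hypothesis |
| RC | $\ln\xi\propto1/T$, $\chi_\xi$ bounded, $C$ at least a power of $T$ | constant Landau damping excluded | none |
| Overdamped | $\chi_\xi v^2\gg\max(T,v/\xi)$ is necessary | $z=2$ allowed, subject to Eq. (15) | scaling hypothesis |

The first three rows hold for metals and insulators alike, so $z=1$ is not confined to the doping range in which the spin waves escape Landau damping.

The theorem takes $\xi$ and $\chi_\xi$ as input, and so does not locate the boundaries as functions of doping. It reaches the zero-frequency rate $1/T_1$ only through the scaling hypothesis or Eq. (13). The explicit crossover, Eq. (18), is exact only for the classical large-$N$ model at $D=0$. A simultaneous measurement of $T_1$, $T_{\rm 2G}$, and $K_s$ through the crossover would test it by means of Eq. (21).
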